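\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\NN}{\mathit{NN}}
\newcommand{\Ent}{\mathit{Ent}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{The Weight of the MST of Symmetric Disk Graphs,\\ Up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each point of an $n$-point metric $M$ is given a transmission range, and two points are joined when each lies within the range of the other. The resulting graph is a \emph{symmetric disk graph} (SDG). Solomon proved that the MST of a connected SDG weighs at most $2\log_{5/4}n\approx 6.21\log_2 n$ times as much as the MST of $M$.

We determine the worst case of this ratio to within an additive $\frac13$, for every $n\ge2$. It lies between
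$$\tfrac12\log_2(n-1)+0.956 \qquad\mbox{and}\qquad \tfrac12\log_2(n-1)+1.289 .$$
In the upper bound, $\log_2(n-1)$ may be replaced by the entropy of the edge weights of the MST of $M$. We also find the exact worst case on the line, and show that general metrics are strictly worse.

The upper bound comes from a new estimate for nearest-neighbor trees. The same estimate shows that the greedy online Steiner tree algorithm is $(\frac12\log_2 n+O(1))$-competitive, which closes the factor-two gap between the bounds of Imase and Waxman. It also shows that bounding the ranges increases the minimum sum of ranges by a worst-case factor of $\log_2 n+O(1)$.
\end{abstract}

\section{Introduction}

\noindent{\bf 1.1~ The MST of Symmetric Disk Graphs.~}
Let $M=(V,\delta)$ be an $n$-point metric and let $r:V\to\mathbb R^+$ be a \emph{range assignment}. The \emph{symmetric disk graph} $SDG(M,r)$ has an edge $(u,v)$, of weight $\delta(u,v)$, whenever $\delta(u,v)\le\min\{r(u),r(v)\}$. It describes the two-way links of a wireless network. Edges of the minimum spanning tree (MST) of $M$ may be missing from it, and the resulting loss is measured by the \emph{weight-coefficient}
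$$w(MSF(SDG(M,r)))\,/\,w(MST(M)),$$
where MSF stands for minimum spanning forest. Let $\gamma(n)$ be the supremum of the weight-coefficient over all connected SDGs of $n$-point metrics.

Abu-Affash, Aschner, Carmi and Katz \cite{AACK10} bounded the weight-coefficient by $90\log_{5/4}n+1$ in the Euclidean plane, and gave a lower bound of $\Omega(\log n)$ on the line. Solomon \cite{Sol11} proved that $\gamma(n)\le 2\log_{5/4}n\approx6.21\log_2 n$. This is the best bound for SDGs that we know of. It settles the order of growth of $\gamma(n)$, but not its asymptotic value.

We prove that for every $n\ge2$,
\begin{equation}\label{eq:main}
\tfrac12\log_2(n-1)+0.956~\le~\gamma(n)~\le~\tfrac12\log_2(n-1)+C,
\qquad C:=1+\frac1{5\ln2}<1.289 .
\end{equation}
The upper bound (Theorem~\ref{thm:main}) does not require the SDG to be connected. The lower bound (Theorem~\ref{thm:line}) holds on the line, so (\ref{eq:main}) also describes the worst case in every normed space.

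The upper bound has two refinements that do not involve $n$. First, $\log_2(n-1)$ may be replaced by the entropy of the normalized edge weights of $MST(M)$, which is never larger. Second, if the largest range is $\rho$ times the smallest one, then the weight-coefficient is at most $\frac12\log_2\rho+4.6$. Here too the factor $\frac12$ is optimal.

On the line we obtain the exact answer. If $n-1=2^k+j$ with $0\le j<2^k$, then the supremum of the weight-coefficient is $1+\frac k2+\frac{j}{2^{k+1}}$. It is tempting to conjecture that $\gamma(n)$ is given by the same formula. We show that this is false, even up to an error of $o(1)$. We also show that $\gamma(n)=\frac12\log_2n+\psi(\log_2n)+o(1)$ for a continuous periodic function $\psi$. We do not determine $\psi$ exactly.

\medskip\noindent{\bf 1.2~ The Range Assignment Problem.~}
In this problem one chooses ranges of minimum sum for which the SDG is connected. In the \emph{bounded} version, each point also has a maximum permitted range. Such bounds raise the optimum by a factor of $O(\log n)$, as shown in \cite{AACK10} for the plane and in \cite{Sol11} for all metrics. We show that this factor is at most $\log_2 n+2.58$, and that it can exceed $\log_2n$ whenever $n\ge8$ is a power of two.

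\medskip\noindent{\bf 1.3~ Proof Overview.~}
We first list the points by non-increasing range, and show that the MSF of the SDG weighs no more than the tree that joins each point to its nearest predecessor. It then suffices to bound this \emph{nearest-neighbor tree} for an arbitrary order.

The proof in \cite{Sol11}, like the classical analyses of nearest-neighbor trees, compares with a Hamiltonian path or tour, and loses a factor of two in passing to the MST. We work on the MST itself, viewed as a continuum. Let $h(x)$ be the distance from $x$ to the points listed so far. Our potential is the integral of $\ln h$ over the subtree that these points span. When a new point falls inside this subtree, $h$ decreases in two directions around it, and the drop in potential pays for its edge. On the line, this is the familiar entropy argument for repeatedly splitting an interval and paying for the shorter part.

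The difficulty comes from points outside the subtree. A point at a small distance $a$ from the subtree can leave a deficit of order $a\ln\frac1a$, which cannot be charged to the added length $a$. We cover the deficit with a second term in the potential, proportional to the average of $h$ over the subtree.

\medskip\noindent{\bf 1.4~ Related Work on Nearest-Neighbor Trees.~}
Rosenkrantz, Stearns and Lewis \cite{RSL77} bounded the nearest-neighbor tour by $\frac12\log_2n+O(1)$ times the optimal \emph{tour}, and Pritchard \cite{Pri07} showed that the factor $\frac12$ is tight. Their argument also bounds any nearest-neighbor tree by $\log_2n+O(1)$ times the MST. Khan and Pandurangan \cite{KP06} used these trees for distributed MST approximation. Short packing proofs of a logarithmic bound appear in \cite{AA93,Pri07}.

Nearest-neighbor trees also govern the greedy algorithm for the online Steiner tree problem. Imase and Waxman \cite{IW91} proved that greedy is $(\log_2n+O(1))$-competitive, and that every deterministic algorithm has ratio at least $\frac12\log_2n-O(1)$. Thus our reduction, combined with known results, would give only $\gamma(n)\le\log_2n+O(1)$. Lemma~\ref{lem:tree} removes the remaining factor of two, both for SDGs and for online Steiner trees (Corollary~\ref{cor:online}).

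\medskip\noindent{\bf 1.5~ Structure of the Paper.~}
Section~\ref{sec:upper} proves the upper bounds, and Section~\ref{sec:range} applies them to range assignments. Section~\ref{sec:neg} contains the lower bounds, the exact result for the line, and the study of the additive term.

\medskip\noindent{\bf 1.6~ Preliminaries.~}
We write $\log$ for $\log_2$, and set $0\ln0=0$. The weight $w(G)$ of a graph $G$ is the sum of its edge weights, all of which are positive. For a sequence $\sigma=(v_0,\ldots,v_m)$ of distinct points and a distance function $d$, let
$$\NN_d(\sigma)=\sum_{i=1}^m\ell_i,\qquad\mbox{where}\quad \ell_i=\min_{j<i}d(v_i,v_j).$$
We call $\ell_i$ the \emph{cost} of $v_i$.

We regard each edge $e$ of a finite weighted tree $T$ as a segment of length $w(e)$. A \emph{point} of $T$ may be interior to an edge, a \emph{subtree} is a closed connected subset, $d_T$ is the path distance, and integrals are taken with respect to length. The \emph{entropy} of $T$ is
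$$\Ent(T)=\sum_{e\in E(T)}\frac{w(e)}{w(T)}\log\frac{w(T)}{w(e)}~\le~\log|E(T)|.$$

\section{A Sharp Bound on the MST of SDGs}\label{sec:upper}

This section establishes the upper bound in (\ref{eq:main}). We need two standard facts. The second follows by walking around the tree, traversing each edge twice.

\begin{fact}\label{fact:cycle}
If $F$ is an MSF of a graph $G$ and $e$ is an edge of $G$, then the endpoints of $e$ are joined in $F$ by a path whose edges all have weight at most $w(e)$.
\end{fact}

\begin{fact}\label{fact:pack}
Among any $t\ge2$ points of a weighted tree $T$, some two are at distance at most $2w(T)/t$.
\end{fact}

The first lemma reduces SDGs to nearest-neighbor trees.

\begin{lemma}\label{lem:reduce}
Let $F$ be an MSF of $SDG(M,r)$, and let $\sigma=(v_0,\ldots,v_{n-1})$ list the points of $M=(V,\delta)$ by non-increasing range. The edges of $F$ can be assigned to distinct points among $v_1,\ldots,v_{n-1}$ so that an edge assigned to $v_i$ has weight at most $\min_{j<i}\delta(v_i,v_j)$. In particular, $w(F)\le \NN_\delta(\sigma)$.
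\end{lemma}

\begin{proof}
Start with the empty graph on $V$, and insert the edges of $F$ by non-decreasing weight. The \emph{leader} of a component is its first point in $\sigma$. When an edge $e$ merges two components, assign $e$ to the later of their two leaders, say $v_i$. Then $i\ge1$, and $v_i$ is never a leader again, so it receives no other edge.

Let $K$ be the component of $v_i$ just before the insertion of $e$. It contains an endpoint of $e$, whose range is at least $w(e)$. Hence $r(v_i)\ge w(e)$. Suppose that $\delta(v_i,v_j)<w(e)$ for some $j<i$. Since $r(v_j)\ge r(v_i)\ge w(e)$, the pair $(v_i,v_j)$ is an edge of the SDG. By Fact~\ref{fact:cycle}, its endpoints are joined in $F$ by edges strictly lighter than $e$. Thus $v_j\in K$, which is impossible because $v_i$ is the leader of $K$.
\end{proof}

The next lemma is the main ingredient of the paper.

\begin{lemma}\label{lem:tree}
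Let $\sigma=(v_0,\ldots,v_m)$, $m\ge1$, be a sequence of distinct points of a weighted tree $T$. Then
$$\NN_{d_T}(\sigma)\le\left(\tfrac12\log m+C\right)\cdot w(T).$$
If the points of $\sigma$ are exactly the vertices of $T$, then $\log m$ may be replaced by $\Ent(T)$.
\end{lemma}

\begin{proof}
Let $T_i$ be the smallest subtree containing $v_0,\ldots,v_i$, and let $L_i$ be its length. Let $h_i(x)=\min_{j\le i}d_T(x,v_j)$, so that the cost of $v_i$ is $\ell_i=h_{i-1}(v_i)$. Put $P_0=0$, and for $i\ge1$ define
$$\Phi_i=\int_{T_i}\bigl(1+\ln(2h_i)\bigr),\qquad
\Psi_i=\int_{T_i}2h_i,\qquad
P_i=\Phi_i-L_i\ln L_i+\frac45\cdot\frac{\Psi_i}{L_i}.$$
We will repeatedly use the identity $\int_0^s(1+\ln(2y))\,dy=s\ln(2s)$, which also shows that $\Phi_i$ is finite. Write $c=\ln4+\frac25$, so that $C=c/\ln4$.

We begin with the numerical inequality that controls a single step.

\begin{claim}\label{cl:num}
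Let $0\le a\le b\le\frac12$ and $\ell=a+b$, and define
$$D(a,b)=a\ln(2a)+2(\ell\ln\ell-a\ln a-b\ln b)-(1+a)\ln(1+a)+\frac45\cdot\frac{2ab-b^2-2ab^2}{1+a}.$$
Then $D(a,b)\le ca$.
\end{claim}

\begin{proof}
We have $D(0,b)=-\frac45b^2\le0$, so assume that $a>0$. Put $z=b^2/a$, $q=2b-b^2$ and $g(x)=(1+\frac1x)\ln(1+x)$. Note that $b\le\min\{z,\frac12\}$. Since $\ell\ln\ell-a\ln a-b\ln b=\ell\ln\frac\ell b+a\ln\frac ba$, we get
$$\frac{D(a,b)}a=\ln(2z)+2g(a/b)-g(a)+\frac45\left(\frac q{1+a}-z\right).$$
Now $g(0^+)=1$ and $g'(x)=(x-\ln(1+x))/x^2\le\frac12$. As $a\le a/b$, it follows that
$$2g(a/b)-g(a)=g(a/b)+\bigl(g(a/b)-g(a)\bigr)\le1+\frac ab-\frac a2=1+\frac q{2z}.$$
Therefore
$$\frac{D(a,b)}a-\ln4~\le~R(z,b):=1+\ln\frac z2-\frac{4z}5+\frac q{2z}+\frac{4z}5\cdot\frac q{z+b^2},$$
and it suffices to show that $R(z,b)\le\frac25$ for $0<b\le\min\{z,\frac12\}$.

In this domain $R$ is non-decreasing in $b$. Indeed, $q$ is increasing, and the derivative of $q/(z+b^2)$ has numerator $2z(1-b)-2b^2\ge2b(1-2b)\ge0$. So we may take $b=\min\{z,\frac12\}$. The function
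$$R(z,z)=2+\ln\frac z2-\frac{13z}{10}+\frac45\cdot\frac{z(2-z)}{1+z}$$
is increasing on $(0,\frac12]$, since there $\frac1z>\frac{13}{10}$ and the last term is increasing. This leaves the case $b=\frac12\le z$. Here $4z+1\le6z$, and so
$$R(z,\tfrac12)=\frac85+\ln\frac z2-\frac{4z}5+\frac3{8z}-\frac3{5(4z+1)}
~\le~\frac85+\ln\frac z2-\frac{4z}5+\frac{11}{40z}.$$
The derivative of the right-hand side is $-(32z^2-40z+11)/(40z^2)$. Its zeros are $(5\pm\sqrt3)/8$, and the smaller one is below $\frac12$. Hence the maximum over $z\ge\frac12$ is attained at $(5+\sqrt3)/8$, and it equals
\[\frac{8-\sqrt3}5+\ln\frac{5+\sqrt3}{16}=0.3878\ldots<\frac25. \qedhere\]
\end{proof}

\begin{claim}\label{cl:step}
For each $1\le i\le m$, we have $\ell_i\ln4+P_i-P_{i-1}\le c\,(L_i-L_{i-1})$.
\end{claim}

\begin{proof}
The tree $T_1$ is a segment of length $\ell_1$. Thus $\Phi_1=\ell_1\ln\ell_1$, $\Psi_1=\ell_1^2/2$ and $P_1=\frac25\ell_1$, and for $i=1$ the claim holds with equality.

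Let $i\ge2$. Scaling all lengths multiplies both sides by the same factor, so we may assume that $L_{i-1}=1$. Let $p$ be the point of $T_{i-1}$ nearest to $v_i$, and put
$$a=d_T(v_i,p),\qquad b=h_{i-1}(p),\qquad \ell=\ell_i=a+b .$$
The tree $T_i$ is obtained by attaching to $T_{i-1}$ the path from $p$ to $v_i$, which we call the \emph{new path}. So $L_i=1+a$. At distance $y$ from $v_i$ along the new path, $h_i=\min\{y,\ell-y\}$. On $T_{i-1}$ we have $h_i\le h_{i-1}$.

The point $p$ lies on a path between two of $v_0,\ldots,v_{i-1}$, each at distance at least $b$ from it. Hence $T_{i-1}$ contains two \emph{arcs} of length $b$ that start at $p$ and are otherwise disjoint. In particular, $b\le\frac12$. At distance $x$ from $p$ along either arc,
\begin{equation}\label{eq:arcs}
h_{i-1}\ge b-x\qquad\mbox{and}\qquad h_i\le a+x .
\end{equation}
The first inequality gives $\Psi_{i-1}\ge2b^2$. Write $\Delta\Phi=\Phi_i-\Phi_{i-1}$ and $\Delta\Psi=\Psi_i-\Psi_{i-1}$. Since $\frac{\Psi_i}{1+a}-\Psi_{i-1}=\frac{\Delta\Psi-a\Psi_{i-1}}{1+a}$, we obtain
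\begin{equation}\label{eq:change}
\ell\ln4+P_i-P_{i-1}\le\ell\ln4+\Delta\Phi-(1+a)\ln(1+a)+\frac45\cdot\frac{\Delta\Psi-2ab^2}{1+a}.
\end{equation}
We must bound the right-hand side by $ca$.

\smallskip\noindent\emph{Case 1: $a\le b$.}
On the new path $h_i=y$. Apply (\ref{eq:arcs}) on both arcs for $0\le x\le\frac{b-a}2$, and use $h_i\le h_{i-1}$ on the rest of $T_{i-1}$. This gives
\begin{align*}
\Delta\Phi&\le a\ln(2a)-2\int_0^{(b-a)/2}\ln\frac{b-x}{a+x}\,dx\\
&=a\ln(2a)+2(\ell\ln\ell-a\ln a-b\ln b)-\ell\ln4,\\
\Delta\Psi&\le a^2-4\int_0^{(b-a)/2}(b-a-2x)\,dx=2ab-b^2 .
\end{align*}
So the right-hand side of (\ref{eq:change}) is at most $D(a,b)$, and Claim~\ref{cl:num} applies.

\smallskip\noindent\emph{Case 2: $a>b$.}
Integrating over the new path, and using $h_i\le h_{i-1}$ elsewhere, gives $\Delta\Phi\le\ell\ln\ell-b\ln(2b)$ and $\Delta\Psi\le\ell^2/2-b^2$. So the right-hand side of (\ref{eq:change}) is at most
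$$D^*(a)=\ell\ln(4\ell)-b\ln(2b)-(1+a)\ln(1+a)+\frac45\left(\frac{\ell^2/2+b^2}{1+a}-2b^2\right).$$
We regard this as a function of $a\ge b$, with $b$ fixed and $\ell=a+b$. Substitution shows that $D^*(b)=D(b,b)$, which is at most $cb$ by Claim~\ref{cl:num}. With $t=\ell/(1+a)\le1$, the derivative of $D^*$ is at most
$$\ln(4t)+\frac45\left(t-\frac{t^2}2\right)\le\ln4+\frac25=c.$$
Hence $D^*(a)\le ca$.
\end{proof}

Write $L=L_m$, and note that $L\le w(T)$. Summing Claim~\ref{cl:step} over $i$ and using $\Psi_m\ge0$, we get
\begin{equation}\label{eq:sum}
\NN_{d_T}(\sigma)\cdot\ln4~\le~cL+L\ln L-\Phi_m .
\end{equation}
If the points of $\sigma$ are the vertices of $T$, then $T_m=T$ and $\Phi_m=\sum_e w(e)\ln w(e)$. Dividing (\ref{eq:sum}) by $\ln4$ gives the second assertion of the lemma. The first assertion follows in the same way from the next claim.

\begin{claim}
$\Phi_m\ge L\ln(L/m)$.
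\end{claim}

\begin{proof}
Take an MST of the finite metric $(\{v_0,\ldots,v_m\},d_T)$. Its $m$ edges correspond to $m$ paths in $T_m$. Their union is connected and contains all the points $v_i$, so it equals $T_m$.

Let $x$ lie on one of these paths, with ends $u$ and $v$. Then $h_m(x)=\min\{d_T(x,u),d_T(x,v)\}$. Otherwise some $v_j$ is closer to $x$ than both $u$ and $v$ are, and the MST edge $(u,v)$ is the strictly heaviest edge of the triangle $u,v,v_j$, which is impossible.

Consequently, for each $y\ge0$, the set $\{x\in T_m: h_m(x)\le y\}$ has length at most $2my$. The non-decreasing rearrangement of $h_m$ on $[0,L]$ is therefore at least $s/(2m)$ at the point $s$. Thus $\Phi_m\ge\int_0^L(1+\ln(s/m))\,ds=L\ln(L/m)$.
\end{proof}

This proves Lemma~\ref{lem:tree}.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $M=(V,\delta)$ be an $n$-point metric, $n\ge2$, and let $T$ be an MST of $M$. For every range assignment $r$,
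$$w(MSF(SDG(M,r)))~\le~\left(\tfrac12\Ent(T)+C\right)w(T)~\le~\left(\tfrac12\log(n-1)+C\right)w(T),$$
where $C=1+\frac1{5\ln2}<1.289$.
\end{theorem}

\begin{proof}
Let $\sigma$ be the order in Lemma~\ref{lem:reduce}. The triangle inequality gives $\delta\le d_T$ on $V$. So the MSF weighs at most $\NN_\delta(\sigma)\le\NN_{d_T}(\sigma)$, and Lemma~\ref{lem:tree} applies.
\end{proof}

The first assertion of Lemma~\ref{lem:tree} allows $T$ to have vertices outside $\sigma$. The next two results use this freedom.

\begin{theorem}\label{thm:rho}
For every finite metric $M$ and every range assignment $r$, with $\rho=\max r/\min r$,
$$w(MSF(SDG(M,r)))\le\left(\tfrac12\log\rho+4.6\right)\cdot w(MST(M)).$$
\end{theorem}

\begin{proof}
Let $F$ be the MSF, let $T=MST(M)$, and write $r_0=\min r$ and $r_1=\max r$. The SDG contains the graph $G_0$ of all pairs at distance at most $r_0$. In each of $F$ and $T$, the edges of weight at most $r_0$ form an MSF of $G_0$. So these edges contribute at most $w(T)$ to $w(F)$.

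Let $U$ be the set of points to which Lemma~\ref{lem:reduce} assigns the other edges of $F$, and charge each such point with the weight of its edge. Any two points of $U$ are more than $r_0$ apart, and every charge is at most $\min\{r_1,w(T)\}$.

Every tree is the union of two subtrees that share a single point and each have at least a third of its length. (Group the branches at a centroid.) Split $T$ in this way repeatedly, until all pieces have length at most $3r_1$. Each piece then has length at least $\min\{r_1,w(T)\}$. Allocate each point of $U$ to one piece that contains it.

Consider a piece of length $L$ with $t\ge1$ allocated points, in the order of Lemma~\ref{lem:reduce}. The first of them is charged at most $L$. If $t\ge2$, then Fact~\ref{fact:pack} gives $t\le2L/r_0\le6\rho$. By Lemma~\ref{lem:tree}, applied to the piece, the remaining points are charged at most $(\frac12\log(6\rho)+C)L$ in total. Summing over the pieces gives $w(F)\le(\frac12\log\rho+\frac12\log6+C+2)\,w(T)$, and $\frac12\log 6+C+2<4.6$.
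\end{proof}

In the online Steiner tree problem, $n$ terminals of a weighted graph arrive one at a time. The greedy algorithm joins each of them to the current tree by a shortest path.

\begin{corollary}\label{cor:online}
On $n\ge2$ terminals, the greedy algorithm has competitive ratio at most $\frac12\log(n-1)+C$.
\end{corollary}

\begin{proof}
Let $T$ be an optimal Steiner tree and let $\sigma$ be the arrival order. Greedy pays at most $\min_{j<i}d_T(v_i,v_j)$ for $v_i$. Now apply Lemma~\ref{lem:tree}.
\end{proof}

By the lower bound of \cite{IW91} quoted in Section 1.4, no deterministic algorithm improves on this ratio by more than an additive constant.

\section{The Range Assignment Problem}\label{sec:range}

Let $OPT(M)$ be the minimum of $\sum_{v\in V}r(v)$ over all $r$ for which $SDG(M,r)$ is connected. Given a bounding function $r':V\to\mathbb R^+$ for which $SDG(M,r')$ is connected, let $OPT(M,r')$ be the same minimum subject to $r\le r'$. We combine Theorem~\ref{thm:main} with the reduction used in \cite{AACK10,Sol11}. Section~\ref{sec:rangelb} shows that the resulting bound is tight up to the additive constant.

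\begin{theorem}\label{thm:range}
For every $n$-point metric $M$, $n\ge2$, and every such $r'$,
$$OPT(M,r')\le(\log(n-1)+2.58)\cdot OPT(M).$$
\end{theorem}

\begin{proof}
Let $F$ be an MST of $SDG(M,r')$, and give each point the largest weight of an edge of $F$ incident to it. This assignment is feasible, and its sum is at most $2w(F)$.

On the other hand, root a spanning tree of any connected SDG. Each of its edges weighs at most the range of its lower endpoint, so $w(MST(M))\le OPT(M)$. The result follows from Theorem~\ref{thm:main}, since $2C<2.58$.
\end{proof}

\section{Negative Results}\label{sec:neg}

\subsection{The Exact Weight-Coefficient on the Line}\label{sec:line}

For $m=2^k+j$ with $0\le j<2^k$, define $\lambda(m)=1+\frac k2+\frac j{2^{k+1}}$. With $t=j/2^k$ we have $\lambda(m)-\frac12\log m=1+\frac12(t-\log(1+t))$. This expression is smallest when $1+t=1/\ln2$, where it equals $0.9569\ldots$. Hence the next theorem implies the lower bound in (\ref{eq:main}).

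The construction is the standard repeated halving (compare the lower bounds in \cite{IW91,AACK10}), perturbed so that the SDG is a tree.

\begin{theorem}\label{thm:line}
For every $n\ge2$, the supremum of the weight-coefficient over all connected SDGs of $n$ points on the line is $\lambda(n-1)$.
\end{theorem}

\begin{proof}
Write $m=n-1=2^k+j$ as above.

\smallskip\noindent\emph{Lower bound.}
Fix a small $\eps>0$. Level $0$ consists of the points $0$ and $1$, both with range $1$, and we call $0$ the \emph{parent} of $1$. To \emph{split} a gap $[x,y]$ between consecutive points, add the point $v=x+(\frac12-\eps)(y-x)$, with parent $x$ and range $r(v)=v-x$. Each of the levels $1,\ldots,k$ is formed by splitting all the current gaps. Level $k+1$ is formed by splitting $j$ of them.

As $\eps\to0$, the ranges at level $i$ tend to $2^{-i}$. So for small $\eps$ they decrease strictly with the level, and every point is adjacent to its parent. Moreover, the parent of $v$ is the only other point of the same or an earlier level within distance $r(v)$ of $v$. Thus the SDG is exactly the tree of parent edges. Its weight tends to $1+\sum_{i=1}^k2^{i-1}2^{-i}+j2^{-k-1}=\lambda(m)$, whereas the MST of the points has weight $1$.

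\smallskip\noindent\emph{Upper bound.}
Scale the points so that they span an interval of length $L=2^{k+1}$. By Lemma~\ref{lem:reduce}, it suffices to show that every order has total cost at most $\lambda(m)L$. For $s\ge0$ let
$$f(s)=\max_{i=0,1,2,\ldots}\left(\frac{is}2-2^i+1\right).$$
This function is non-negative and convex, with $f(0)=0$, and so it is superadditive. Replacing $i$ by $i+1$ shows that $f(2x)\ge2f(x)+x-1$. For $x\le y$, convexity gives $f(x+y)-f(y)\ge f(2x)-f(x)$, and therefore
\begin{equation}\label{eq:split}
x\le1+f(x+y)-f(x)-f(y).
\end{equation}

Insert the points in the given order. A point outside the current interval creates a new gap, and its cost is the length of that gap. These lengths $a_1,a_2,\ldots$ sum to $L$. At most $m-1$ points fall inside the current interval. Each of them divides a gap into parts of lengths $x\le y$, at cost $x$. Summing (\ref{eq:split}) over these points telescopes, so the total cost is at most
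$$L+(m-1)+\sum_i f(a_i)\le L+(m-1)+f(L).$$
The maximum defining $f(L)$ is attained at $i=k$. So the last expression equals $L+k2^k+j=\lambda(m)L$.
\end{proof}

For $j=0$, the ratio $\rho$ in this construction tends to $2^k$, and the weight-coefficient tends to $1+\frac k2$. Hence the factor $\frac12$ in Theorem~\ref{thm:rho} is optimal.

\subsection{General Metrics are Worse than the Line}

We first show that the reduction to nearest-neighbor trees loses nothing in the worst case. Let $\beta(m)$ be the supremum of $\NN_{d_T}(\sigma)/w(T)$ over all weighted trees $T$ with $m$ edges and all orders $\sigma$ of their vertices.

\begin{lemma}\label{lem:beta}
For every $m\ge1$:
\begin{enumerate}
\item[(1)] $\gamma(m+1)=\beta(m)$.
\item[(2)] $\beta(2m)\ge\beta(m)+\frac12$.
\item[(3)] $\beta(m)\le\beta(m+1)\le\beta(m)+\frac4m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The proof of Theorem~\ref{thm:main} shows that $\gamma(m+1)\le\beta(m)$. Conversely, fix $T$ and an order $\sigma=(v_0,\ldots,v_m)$ of maximum total cost. For distinct $i,j\ge1$ we have $d_T(v_i,v_j)\ge\min\{\ell_i,\ell_j\}$ and $d_T(v_i,v_0)\ge\ell_i$. So sorting $v_1,\ldots,v_m$ by non-increasing cost decreases no cost, and by maximality it changes none. We may thus assume that $\ell_1\ge\cdots\ge\ell_m$.

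Let $N$ be a tree that joins each $v_i$, $i\ge1$, to one nearest predecessor. Set $\delta=d_T+\eps$ on the edges of $N$, and $\delta=d_T+2\eps$ on all other pairs of distinct vertices. This is a metric, and its MST weighs at most $w(T)+2m\eps$. Set $r(v_i)=\ell_i+\eps$ for $i\ge1$, and $r(v_0)=r(v_1)$. The resulting SDG is exactly $N$, whose weight exceeds $\NN_{d_T}(\sigma)$. Now let $\eps\to0$.

(2) Subdivide every edge at its midpoint, and append the midpoints to the order. The midpoint of $e$ has cost $w(e)/2$.

(3) Subdividing a single edge gives the first inequality. For the second, let $T$ have $m+1$ edges, and fix an order. More than half of the $m+2$ vertices have degree at most two. By Fact~\ref{fact:pack}, two of these are at distance at most $4w(T)/m$, and so the later one has cost at most $4w(T)/m$. Remove it, deleting its edge if it is a leaf and merging its two edges otherwise. The weight of the tree does not increase, and no other cost decreases.
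\end{proof}

\begin{theorem}\label{thm:notline}
For every $k\ge0$, we have $\gamma(7\cdot2^k+1)\ge\lambda(7\cdot2^k)+\frac3{56}$.
\end{theorem}

\begin{proof}
Let $T$ consist of a path $x_{-3},\ldots,x_3$ and a leaf $y$ attached to $x_0$, with all seven edges of unit weight. In the order $x_{-3},x_3,y,x_{-1},x_1,x_0,x_{-2},x_2$, the costs are $6,4,2,2,1,1,1$. Thus $\beta(7)\ge\frac{17}7$, and Lemma~\ref{lem:beta} gives $\gamma(7\cdot2^k+1)\ge\frac{17}7+\frac k2$. On the other hand, $\lambda(7\cdot2^k)=\frac{19}8+\frac k2$.
\end{proof}

Since $\frac{17}7>\frac12\log7+1.02$, the constant $C$ in Theorem~\ref{thm:main} cannot be replaced by $1$, even for large $n$. The additive term nevertheless has a regular limiting behavior.

\begin{theorem}
There is a continuous function $\psi:\mathbb R\to[0.956,1.289]$ with $\psi(x+1)=\psi(x)$, such that $\gamma(n)=\frac12\log n+\psi(\log n)+o(1)$.
\end{theorem}

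\begin{proof}
For $x\in[0,1]$ let $\psi_k(x)=\beta(\lfloor2^{k+x}\rfloor)-\frac{k+x}2$. Since $\lfloor 2y\rfloor\ge2\lfloor y\rfloor$, Lemma~\ref{lem:beta} gives $\psi_{k+1}\ge\psi_k$. By (\ref{eq:main}), the limit $\psi$ exists and takes values in $[0.956,1.289]$. Lemma~\ref{lem:beta}(3) gives
$$|\psi_k(x)-\psi_k(y)|\le7|x-y|+4\cdot2^{-k}.$$
Hence $\psi$ is Lipschitz and the convergence is uniform. As $\psi_k(1)=\psi_{k+1}(0)$, the function $\psi$ extends periodically to $\mathbb R$. We obtain $\gamma(m+1)=\frac12\log m+\psi(\log m)+o(1)$. Replacing $\log m$ by $\log(m+1)$ changes the right-hand side by $o(1)$.
\end{proof}

\subsection{The Bound for Range Assignments is Tight}\label{sec:rangelb}

The proof of Theorem~\ref{thm:range} pays for each edge at both of its endpoints. We show that this is unavoidable, by forcing the long edges to form a matching.

\begin{theorem}
For every power of two $n\ge8$, there are a set $M$ of $n$ points on the line and a bounding function $r'$, with $SDG(M,r')$ connected, such that $OPT(M,r')>\log n\cdot OPT(M)$.
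\end{theorem}

\begin{proof}
Write $n=2^{k+1}$. Take the $2^k+1$ points of levels $0,\ldots,k$ from Section~\ref{sec:line}, with their ranges $r$, and call them \emph{main} points. Let $\eta>0$ be sufficiently small in terms of $\eps$ and $k$. For each main point $v\ne0$, of level $i$ and with parent $x$, put
$$u_v=x+i\eta,\qquad r'(v)=r'(u_v)=v-u_v .$$
For $v=1$ the point $u_v$ is the main point $0$. For $i\ge1$ it is a new point, which we call a \emph{relay} of level $i$. Altogether there are $n$ points, and the pairs $(u_v,v)$ form a perfect matching on them.

The \emph{cluster} of a main point $x$ consists of $x$ and the relays of its children. It has diameter at most $k\eta$, and $r'\le r(x)$ on it. For small $\eta$, each cluster is a clique of $SDG(M,r')$, and two clusters can be adjacent only if their main points are a parent $x$ and a child $v$.

We claim that $(u_v,v)$ is the only edge between two such clusters. Let $i$ be the level of $v$. The relays of level greater than $i$ have ranges too short to reach the other cluster. This rules out all points in the cluster of $v$ except $v$ itself, and all points in the cluster of $x$ to the right of $u_v$. The points to the left of $u_v$ are beyond the range of $v$. The claim follows.

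So $SDG(M,r')$ is connected, and each matching edge is a bridge in it. Every feasible assignment must keep all these edges. Hence
$$OPT(M,r')=2\sum_{v}(v-u_v),$$
where the sum is over the main points $v\ne0$. This tends to $k+2$ as $\eps,\eta\to0$.

Without the bounds, we may give every main point a range equal to the largest gap between consecutive main points, and every relay the range $k\eta$. The resulting SDG is connected, and the sum of the ranges tends to $1+2^{-k}$. Finally, for $k\ge2$ we have $\frac{k+2}{1+2^{-k}}>k+1=\log n$.
\end{proof}

\begin{thebibliography}{9}\small

\bibitem{AACK10}
Abu-Affash, A.~K., Aschner, R., Carmi, P., Katz, M.~J.:
The MST of symmetric disk graphs is light.
In: Proc.\ of 12th SWAT, pp.~236--247 (2010).

\bibitem{AA93}
Alon, N., Azar, Y.:
On-line Steiner trees in the Euclidean plane.
Discrete \& Computational Geometry 10, 113--121 (1993).

\bibitem{IW91}
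Imase, M., Waxman, B.~M.:
Dynamic Steiner tree problem.
SIAM J. Discrete Math.\ 4(3), 369--384 (1991).

\bibitem{KP06}
Khan, M., Pandurangan, G.:
A fast distributed approximation algorithm for minimum spanning trees.
In: Proc.\ of 20th DISC, pp.~355--369 (2006).

\bibitem{Pri07}
Pritchard, D.:
Nearest neighbor network traversal.
arXiv:cs/0702114 (2007).

\bibitem{RSL77}
Rosenkrantz, D.~J., Stearns, R.~E., Lewis, P.~M.:
An analysis of several heuristics for the traveling salesman problem.
SIAM J. Comput.\ 6(3), 563--581 (1977).

\bibitem{Sol11}
Solomon, S.:
The MST of symmetric disk graphs (in arbitrary metrics) is light.
arXiv:1102.4866 (2011).

\end{thebibliography}
\end{document}
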